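\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Configurations of 10 points by projection]{Configurations of 10 points, projected from one of them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isham, Kaplan, Kimport, Lawrence, Peilen, and Weinreich proved that every component of an incidence variety of at most $10$ points in the plane is rational, or birational to the product of $\PGL_3$ with a genus $1$ curve or a K3 surface. Their proof rests on a list of $163$ arrangements and on computer algebra. We give a short proof that uses neither. We project the arrangement from one of its own points, which makes the collinearity conditions linear, and then bound the degrees of the resulting determinants.
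\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $k$ be an algebraically closed field of characteristic $0$, let $n\geq 1$, and let $L$ be a family of subsets of $\{1,\ldots,n\}$. The \emph{incidence variety} $\mc I(n,L)$ is the closed subvariety of $(\PP^2_k)^n$ on which, for every $\ell\in L$, the points indexed by $\ell$ lie on a common line.
\end{defn}

For example, $\mc I(3,\{\{1,2,3\}\})$ is the rational fivefold of collinear triples. Points may coincide and extra collinearities may occur, so an incidence variety can have many components.

For $n\leq 9$, work of Glynn \cite{Glynn} and of Iampolskaia, Skorobogatov, and Sorokin \cite{ISS} shows that every component is rational. For $n=10$, Sink found components that come from K3 surfaces \cite{Sink}. The complete answer is the following theorem of Isham, Kaplan, Kimport, Lawrence, Peilen, and Weinreich, who state it for $k=\bar\Q$.

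\begin{thm}[{\cite[Theorem 1.3]{IKKLPW}}]\label{thm_main}
For $n\leq 10$ and any $L$, each irreducible component of $\mc I(n,L)$ is birational over $k$ to
\begin{enumerate}
\item $\PP^N$ with $2\leq N\leq 2n$, or
\item $E\times\PGL_3$ with $E$ a curve of genus $1$, or
\item $Y\times\PGL_3$ with $Y$ a K3 surface.
\end{enumerate}
\end{thm}

The proof in \cite{IKKLPW} reduces the theorem to $163$ arrangements, taken from a computer enumeration. Twelve are covered by \cite{ISS}, ten by the computer-assisted results of \cite{Sink}, and the other $141$ by Gr\"obner basis and genus calculations. The dual arrangements of ten lines have also been examined case by case in \cite{ACTY,ATY}.

In this article we prove Theorem \ref{thm_main} by hand, without a list of arrangements and without using any of these results. Beyond elementary algebraic geometry, we need only four classical facts about surfaces and elliptic curves, which are stated in the appendix. We do not recover the finer information in \cite{IKKLPW,Sink} about which curves, surfaces, and fields of definition occur.

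\subsection{Proof outline}

We use the vocabulary of \cite{IKKLPW}.

\begin{defn}
A \emph{linear space} $S$ is a nonempty finite set of points with a family of subsets, called lines, such that each line has at least two points and each pair of points is on exactly one line. A line is \emph{full} if it has at least three points. We call $S$ a \emph{superfiguration} if every point is on at least three full lines. It is an \emph{$m_3$-configuration} if it has $m$ points, every point is on exactly three full lines, and every full line has exactly three points.

A \emph{strong realization} of $S$ is an injective map from its points to $\PP^2$ under which a triple becomes collinear if and only if it lies on a line of $S$. The variety of strong realizations is denoted $\mc I^\circ(S)$.
\end{defn}

As in \cite{IKKLPW}, we first reduce to superfigurations by Glynn's method of deleting points. We then choose a point $p$ of the superfiguration. Once the lines through $p$ are placed in the plane, the conditions on the other points are linear. The realizations are therefore governed by the locus where a matrix drops rank, inside the moduli space of $r$ points on $\PP^1$, where $r$ is the number of lines through $p$.

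With at most ten points we have $r\leq 6$. If $r\leq 4$, the moduli space has dimension at most $1$ and everything is rational. If $r=5$, the locus lies on a curve of bidegree $(\alpha,\beta)$ with $\alpha+\beta\leq 4$, unless it is the whole space. Such a curve has genus at most $1$, and this argument replaces all $141$ computations. If $r=6$, we obtain a surface of tridegree $(2,2,2)$ with three singular points, and the components of such a surface are always rational or K3. Two short direct calculations, one for nine points and one for a pair of triangles in perspective, complete the proof.

The linear system for lifting collinear points to a planar arrangement is well known. It belongs to scene analysis \cite{Whiteley}, and it is the collinearity matrix of Clarke, Masiero, and Mohammadi \cite{CMM}. Determinants of this kind define the hypertree divisors of Castravet and Tevelev \cite{CT}; see also Opie \cite{Opie}. The idea that $10_3$-configurations lead to anticanonical surfaces is in \cite{Sink}. What we add is the use of a center of projection inside the arrangement to obtain bounds that hold for all the arrangements at once.

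\subsection{Road map}
Section \ref{sec_red} contains the reduction to superfigurations and the projection argument. Section \ref{sec_census} sorts superfigurations by the value of $r$ and proves Theorem \ref{thm_main}. Section \ref{sec_q} raises two questions. The appendix proves the lemma on surfaces of tridegree $(2,2,2)$.

\section{Reduction to superfigurations}\label{sec_red}

In this section we pass from incidence varieties to superfigurations, and from superfigurations to rank conditions on a matrix. All varieties carry their reduced structure, and $\sim$ denotes birational equivalence. The first lemma is the reduction used in \cite[Section 2]{IKKLPW}, which goes back to \cite{Glynn}. We include a proof.

\begin{lemma}\label{lem_red}
Let $C$ be a component of $\mc I(n,L)$. Either $C$ is rational, or $C\sim Z\times\PP^N$, where $Z$ is a component of $\mc I^\circ(S)$ for a superfiguration $S$ on $m\leq n$ points and $0\leq N\leq 2(n-m)$.
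\end{lemma}

\begin{proof}
Partition $(\PP^2)^n$ according to which pairs of points coincide and which triples are collinear. There are finitely many strata, they are locally closed, and $\mc I(n,L)$ is a union of strata. So $C$ is the closure of a component of a stratum. Discarding repeated points identifies this stratum with $\mc I^\circ(S)$ for a linear space $S$ on at most $n$ points.

Suppose that $S$ has more than one point, and that some point $q$ is on exactly $j\leq 2$ full lines. Let $S'$ be the linear space induced on the other points. A strong realization of $S'$ determines these $j$ lines in $\PP^2$, and they are distinct. Hence $\mc I^\circ(S)$ is open in a Zariski locally trivial $\PP^{2-j}$-bundle over $\mc I^\circ(S')$. Each of its components is thus birational to the product of $\PP^{2-j}$ with a component of $\mc I^\circ(S')$. Repeating this step, we reach a superfiguration or a single point, and in the latter case $C$ is rational.
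\end{proof}

\subsection{Projection from a point}

Fix a superfiguration $S$ on $m$ points and a point $p$ of $S$. Let $Q$ be the set of the other $m-1$ points.

\begin{defn}
A \emph{ray} is a line of $S$ through $p$, full or not. A \emph{transversal} is a full line that does not contain $p$. A point of $Q$ is \emph{solitary} if its ray is not full.
\end{defn}

A transversal meets each ray at most once. Every point of $Q$ is on at least two transversals, and a solitary point is on at least three. The number $r$ of rays satisfies
\begin{equation}\label{eq_r}
3\leq r=m-1-\sum_{\ell\ni p}(\#\ell-2)\leq m-4.
\end{equation}
We have $r=m-4$ if and only if $p$ is on exactly three full lines, each with three points.

Number the rays, and let $U\subset\A^r$ be the set of $t=(t_1,\ldots,t_r)$ with distinct coordinates. For $q\in Q$ on ray $i$, write $x_q=t_i$. Place $p$ at $[0:0:1]$ and each $q\in Q$ at $[1:x_q:z_q]$. Three points $a,b,c\in Q$ are then collinear exactly when
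\begin{equation}\label{eq_row}
(x_b-x_c)z_a+(x_c-x_a)z_b+(x_a-x_b)z_c=0.
\end{equation}

\begin{defn}
Let $A(t)$ be the matrix with a column for each point of $Q$ and a row \eqref{eq_row} for each triple contained in a transversal. Put
\[
W_t=\ker A(t)\subseteq k^Q,\qquad U_w=\{t\in U:\dim W_t\geq w\}.
\]
\end{defn}

Each $U_w$ is closed in $U$. The space $W_t$ consists of the functions $z$ on $Q$ that are affine functions of $x$ along every transversal. It contains $\mathbf 1$ and $x=(x_q)$. If $z\in W_t$ vanishes at two points of a transversal, then it vanishes on the whole transversal.

\begin{prop}\label{prop_proj}
For each component $Z$ of $\mc I^\circ(S)$, there are an integer $w\geq 3$ and a component $B$ of $U_w$ with the following properties.
\begin{enumerate}
\item $Z\sim B\times\PP^{w+2}$.
\item Choose any three coordinates of $t$, and let $M$ be the slice of $B$ obtained by giving them general values. Then $M$ is nonempty and irreducible, and $B\sim M\times\PP^3$.
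\end{enumerate}
In particular, $Z$ is rational if $B$ or $M$ is rational, and $Z\sim M\times\PGL_3$ if $w=3$.
\end{prop}

\begin{proof}
Let $\mc I_0\subset\mc I^\circ(S)$ be the locus where $p$ is at $[0:0:1]$. The connected group $\PGL_3$ preserves $Z$. Using the translations of the affine chart around $[0:0:1]$, we get $Z\sim Z_0\times\A^2$ for a component $Z_0$ of $\mc I_0$. Likewise $Z_0$ is preserved by $\GL_2$ acting on the first two coordinates, and this group acts on the pencil of lines through $[0:0:1]$ by M\"obius transformations. So in a general member of $Z_0$, all points of $Q$ have nonzero first coordinate. The members of $\mc I_0$ with this property form an open subset of
\[
V=\{(t,z): t\in U,\ z\in W_t\}.
\]
Thus $Z_0$ is birational to a component $V_0$ of $V$.

Let $B$ be the closure of the image of $V_0$ in $U$, and let $w=\dim W_t$ for general $t\in B$. In a strong realization, $z$ takes different values at two points of a full ray, so it is not in the span of $\mathbf 1$ and $x$. Hence $w\geq 3$. Let $B'$ be a component of $U_w$ containing $B$. The part of $V$ over $B'\smallsetminus U_{w+1}$ is a vector bundle of rank $w$. It is irreducible and contains a dense subset of the component $V_0$, so its closure is $V_0$. Therefore $B=B'$ and $V_0\sim B\times\A^w$, which proves (1).

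The closure $\hat B$ of $B$ in the space of $r$-tuples of distinct points of $\PP^1$ is the closure of the image of $Z_0$, so it is stable under $\PGL_2$. This group is sharply $3$-transitive on $\PP^1$. Hence $\hat B\cong\hat M\times\PGL_2$, where $\hat M$ is the slice of $\hat B$ at any three distinct values of the chosen coordinates. So $\hat M$ is irreducible, and for general values its open subset $M=\hat M\cap U$ is nonempty. This proves (2). The last assertion follows because $\PGL_3\sim\PP^8$.
\end{proof}

\subsection{Degrees of minors}

Define the \emph{weight} of a nonzero polynomial to be the sum of its degrees in the individual variables.

\begin{lemma}\label{lem_deg}\leavevmode
\begin{enumerate}
\item A nonzero $h\times h$ minor of $A(t)$ has weight at most $2h$.
\item Let $m=10$. Choose seven rows of $A(t)$ that are independent for some $t\in U$, and let $n_q$ be the number of the corresponding triples that contain $q$. The subset of $U$ where these rows are dependent is the zero set of a nonzero polynomial $F(t)$. This polynomial is homogeneous of degree $6$, is unchanged when a constant is added to all the $t_i$, and satisfies
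\[
\deg_{t_i}F\leq\sum_{q\in Q\text{ on ray }i}(n_q-1).
\]
In particular, $F$ has weight at most $21-9=12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the $x_q$ as independent variables and substitute the $t_i$ at the end. The degree in $t_i$ is then at most the sum of the degrees in the $x_q$ with $q$ on ray $i$.

Consider a nonzero $h\times h$ minor, and let $n_q$ count its rows whose triple contains $q$. The variable $x_q$ occurs only in these rows, and only linearly. Column $q$ is zero outside these rows and does not involve $x_q$. So the minor has degree at most $n_q$ in $x_q$, and at most $n_q-1$ if it uses column $q$. These bounds add up to $3h-h$, proving (1).

In (2), the $7\times 9$ matrix has kernel spanned by $\mathbf 1$ and $x$ over the field of rational functions. By the duality of Pl\"ucker coordinates, there is a rational function $F$ such that, for all $a\neq b$, the minor omitting columns $a$ and $b$ equals $\pm(x_a-x_b)F$. The differences $x_a-x_b$ have no common factor, so $F$ is a polynomial. It is homogeneous of degree $6$ and translation invariant because the nonzero entries of the matrix are differences of variables. Choosing $a,b\neq q$ gives $\deg_{x_q}F\leq n_q-1$. Finally, at every point of $U$ some $x_a-x_b$ is nonzero, so all the $7\times 7$ minors vanish there if and only if $F$ does.
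\end{proof}

\section{Census by number of rays}\label{sec_census}

This section establishes the following classification.

\begin{thm}\label{thm_census}
Let $S$ be a superfiguration on $m\leq 10$ points, and let $Z$ be a component of $\mc I^\circ(S)$.
\begin{enumerate}
\item If $m\leq 9$, then $Z$ is rational.
\item If $m=10$ and $S$ is not a $10_3$-configuration, then $Z$ is rational or $Z\sim E\times\PGL_3$ for a curve $E$ of genus $1$.
\item If $S$ is a $10_3$-configuration, then $Z$ is rational or $Z\sim Y\times\PGL_3$ for a K3 surface $Y$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $C$ be a component of $\mc I(n,L)$. It is stable under $\PGL_3$, so it surjects onto the first factor $\PP^2$, and $2\leq\dim C\leq 2n$. If $C$ is rational, it is therefore of type (1). Otherwise, write $C\sim Z\times\PP^N$ as in Lemma \ref{lem_red}. Then $Z$ is not rational, so Theorem \ref{thm_census} gives $m=10$. Hence $n=10$ and $N=0$, and $C\sim Z$ is of type (2) or (3).
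\end{proof}

To prove Theorem \ref{thm_census}, choose $p$ so that $r$ is as small as possible, and take $w$, $B$, and $M$ from Proposition \ref{prop_proj}. If $r\leq 4$, then $M\subseteq\A^{r-3}$ is a point or an open subset of a line, so $Z$ is rational. If $r=m-4$, then by minimality the upper bound in \eqref{eq_r} is attained at every point, so $S$ is an $m_3$-configuration. Three cases remain, one for each part of the theorem:
\begin{itemize}
\item $S$ is a $9_3$-configuration and $r=5$;
\item $m=10$ and $r=5$;
\item $S$ is a $10_3$-configuration and $r=6$.
\end{itemize}

In an $m_3$-configuration there are $m-3$ transversals. We give the full rays the numbers $1,2,3$, and call the six points of $Q$ on them \emph{paired}. A paired point is on exactly two transversals and a solitary point is on exactly three. We will also use the following form of Menelaus' theorem. If $\{a,u,v\}$ is a transversal and $z_a=0$, then \eqref{eq_row} becomes
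\begin{equation}\label{eq_ratio}
z_u=\frac{x_u-x_a}{x_v-x_a}\,z_v.
\end{equation}
A cycle of such equations has a nonzero solution if and only if the product of the ratios is $1$, and that solution is unique up to scaling.

\subsection{Superfigurations on up to $9$ points}

\begin{proof}[Proof of Theorem \ref{thm_census}(1)]
Let $S$ be a $9_3$-configuration, with solitary points $a$ and $b$. Modulo $\mathbf 1$ and $x$, each element of $W_t$ has a unique representative with $z_a=z_b=0$. We will see that the equations for this representative form a single cycle. It follows that $U_4$ is empty, so $w=3$, and it is enough to show that the components of $U_3$ are rational.

Suppose first that no transversal contains both $a$ and $b$. The three transversals through $a$ form a perfect matching of the six paired points, and so do the three through $b$. The matchings have no edge in common, so their union is a hexagon $v_1\cdots v_6$. Write $y_i=x_{v_i}$. By \eqref{eq_ratio}, the equation of $U_3$ is $\phi(x_a)=\phi(x_b)$, where
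\[
\phi(s)=\frac{(y_1-s)(y_3-s)(y_5-s)}{(y_2-s)(y_4-s)(y_6-s)}.
\]
Each of $t_1,t_2,t_3$ occurs twice among the $y_i$. So either $\phi=1$ and $U_3=U$, or else $\phi(s)=(t_i-s)^2/(t_j-s)^2$ with $i\neq j$. In the second case $U_3$ is the union of the two hypersurfaces
\[
(t_i-x_a)(t_j-x_b)=\pm(t_j-x_a)(t_i-x_b).
\]
These have degree at most $1$ in every variable, so their components are rational.

Now suppose that $\{a,b,c\}$ is a transversal, with $c$ on ray $1$, say. Then $z_c=0$. The other transversal through $c$ contains neither $a$ nor $b$, so it is $\{c,v_1,v_5\}$ with $v_1$ on ray $2$ and $v_5$ on ray $3$. Of the four remaining transversals, two contain $a$ and two contain $b$. They form two matchings, which together cover $v_1$ and $v_5$ once and the last three paired points twice. Three points cannot support an alternating cycle, so these four edges form a path $v_1\cdots v_5$. We may assume that its first edge belongs to $a$. With $y_i=x_{v_i}$, the equation of $U_3$ is
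\[
\frac{(y_1-x_a)(y_3-x_a)}{(y_2-x_a)(y_4-x_a)}\cdot
\frac{(y_2-x_b)(y_4-x_b)}{(y_3-x_b)(y_5-x_b)}\cdot
\frac{t_3-t_1}{t_2-t_1}=1.
\]
The points $v_2,v_3,v_4$ lie on three different rays, and consecutive points of the path lie on different rays. So the sequence of rays along the path is $21323$, $23123$, or $23213$. Thus $y_1=y_4$ or $y_2=y_5$, and one of the first two fractions cancels to a nonconstant M\"obius function of $x_a$ or $x_b$. Solving for that variable identifies $U_3$ with an open subset of $\A^4$.
\end{proof}

\subsection{Superfigurations on $10$ points with five rays}

The degree bound of Lemma \ref{lem_deg}(2) will limit the genus to $1$. The next lemma gives a better bound when $w>3$, which is what excludes $E\times\PP^1\times\PGL_3$.

\begin{lemma}\label{lem_four}
If $m=10$ and $r=5$, then $U_5$ is empty, and $U_4$ is the common zero set in $U$ of some minors of $A(t)$ of size at most $4$.
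\end{lemma}

\begin{proof}
Five rays carry the nine points of $Q$, so some point $a$ is solitary. Take three transversals $\ell_1,\ell_2,\ell_3$ through $a$. For $z\in W_t$, let $\sigma_i$ be the slope of $z$ along $\ell_i$, as an affine function of $x$. We claim that the linear map
\[
W_t\to k^4,\qquad z\mapsto(z_a,\sigma_1,\sigma_2,\sigma_3)
\]
is injective. An element $z$ of the kernel vanishes on $\ell_1\cup\ell_2\cup\ell_3$, which omits at most two points of $Q$. An omitted point $q$ lies on two transversals, and one of them contains no other omitted point. Then $z$ has two zeros on that transversal, so $z_q=0$. This proves the claim, and so $U_5$ is empty.

The images of $\mathbf 1$ and $x$ are $(1,0,0,0)$ and $(x_a,1,1,1)$. Hence $\dim W_t=4$ if and only if the image also contains $(0,0,1,0)$ and $(0,1,0,0)$. Equivalently, for each $i\in\{1,2\}$, some nonzero $z\in W_t$ vanishes on $\ell_i\cup\ell_3$. This says that the columns of $A(t)$ indexed by $Q\smallsetminus(\ell_i\cup\ell_3)$ are dependent, and there are at most four such columns.
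\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_census}(2)]
If $M\subseteq\A^2$ has dimension $0$ or $2$, it is rational. So suppose that $M$ is a curve. Then $B\neq U$, and since $B$ is a component of $U_w$, we have $U_w\neq U$. By Lemma \ref{lem_four}, $w$ is $3$ or $4$.

If $w=3$, then $A(t)$ has rank $7$ for some $t\in U$, and rank at most $6$ on $B$. Lemma \ref{lem_deg}(2) gives a nonzero polynomial of weight at most $12$ that vanishes on $B$. If $w=4$, Lemmas \ref{lem_four} and \ref{lem_deg}(1) give such a polynomial of weight at most $8$.

Form the slice $M$ by fixing the three variables in which this polynomial has the largest degrees. The other two variables account for at most $2/5$ of the weight. So the closure of $M$ in $\PP^1\times\PP^1$ is an irreducible curve of bidegree $(\alpha,\beta)$, with
\[
\alpha+\beta\leq 4\quad\text{if }w=3,\qquad\qquad \alpha+\beta\leq 3\quad\text{if }w=4.
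\]
Its geometric genus is at most $(\alpha-1)(\beta-1)$. Thus either $M$ is rational, or $M$ has genus $1$ and $w=3$. Proposition \ref{prop_proj} completes the proof.
\end{proof}

\begin{example}
We illustrate the method on a superfiguration from \cite[Section 3.2]{IKKLPW}. Writing $0$ for the tenth point, its full lines are
\[
123,\ 145,\ 167,\ 189,\quad 240,\ 259,\ 570,\ 478,\ 268,\ 356,\ 390.
\]
Take $p=1$ and give the rays through $2,4,6,8,0$ the coordinates $0,\infty,u,v,1$, so that points $4$ and $5$ have the form $[0:1:z_q]$. Normalize $z_2=z_4=0$ and $z_5=1$. The first six transversals give, in order,
\[
z_0=0,\quad z_9=v,\quad z_7=u-1,\quad z_8=u-1,\quad z_6=u(u-1)/v,\quad z_3=z_6-u.
\]
The last one gives the $(2,2)$ curve $u(u-v-1)(1-v)=v^2$. Taking the discriminant in $u$ and setting $v=1-1/\xi$ turns this into $\eta^2=4\xi^3-4\xi^2+1$. This is the modular curve $X_1(11)$, in agreement with \cite{IKKLPW}.
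\end{example}

\subsection{The $10_3$-configurations}

We need one statement about surfaces, which is proved in the appendix.

\begin{lemma}\label{lem_surface}
Let $f\in k[u,v,s]$ be nonzero, of degree at most $2$ in each variable. Suppose that $f$ vanishes to order at least $2$ at $(\tau,\tau,\tau)$ for three different values $\tau\in k$. Then each component of the surface $f=0$ is rational or birational to a K3 surface.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_census}(3)]
Let $a,b,c$ be the solitary points, so that the coordinates on $U$ are $t_1,t_2,t_3,x_a,x_b,x_c$. The matrix $A(t)$ has exactly seven rows. We may assume $B\neq U$, and hence $U_w\neq U$.

\smallskip
\emph{Case $w=3$.} By Lemma \ref{lem_deg}(2), $U_3$ is the zero set of a nonzero, translation invariant form $F$ of degree $6$. We have $n_q=2$ for paired points and $n_q=3$ for solitary points, so $F$ has degree at most $2$ in each of its six variables. When $t_1=0$, every monomial of $F$ has degree at most $4$ in $t_2,t_3$ together, and so has degree at least $2$ in $x_a,x_b,x_c$ together. By translation invariance, for any fixed $t_1,t_2,t_3$, the polynomial $F$ vanishes to order at least $2$ at $x_a=x_b=x_c=t_1$. The same holds with $t_2$ or $t_3$ in place of $t_1$.

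Now give $t_1,t_2,t_3$ general values. Since $B$ is a hypersurface in $U$, the slice $M$ is dense in a component of a surface satisfying the hypotheses of Lemma \ref{lem_surface}. So $M$ is rational or birational to a K3 surface, and $Z\sim M\times\PGL_3$.

\smallskip
\emph{Case $w\geq 4$.} We show that $B$ is rational. For $t\in B$ the rank of $A(t)$ is at most $5$, so the linear relations among its rows form a space of dimension at least $2$. The nonzero entries of a row are exactly those at the three points of its transversal. So if a relation involves a transversal, it involves another one through each of these points. Hence a nonzero relation involves at least four transversals.

Let $\Gamma$ be the simple graph whose seven vertices are the transversals and whose six edges are the paired points, each joining the two transversals through it. If a relation has coefficient zero at one end of an edge, it has coefficient zero at the other. For each vertex, some nonzero relation has coefficient zero there, and therefore on the whole connected component. So every component of $\Gamma$ has at most $7-4=3$ vertices. With six edges, this forces $\Gamma$ to consist of two triangles and an isolated vertex.

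The isolated vertex contains no paired point, so it is the transversal $\{a,b,c\}$. Each triangle of $\Gamma$ is a triangle of transversals with one corner on each full ray. The third points of its sides are solitary and distinct, so they are $a,b,c$ in some order. Modulo $\mathbf 1$ and $x$, each element of $W_t$ has a unique representative vanishing at $a,b,c$, and the equations for it are two disjoint cycles of the form \eqref{eq_ratio}. Thus $w=4$, and after relabeling $a,b,c$, the set $U_4$ is defined by
\begin{equation}\label{eq_quad}
(t_1-x_a)(t_2-x_b)(t_3-x_c)=(t_2-x_a)(t_3-x_b)(t_1-x_c)
\end{equation}
and a second equation obtained from it by permuting $a,b,c$. Both equations hold identically when $x_a=x_b=x_c$.

Put $P=(t_1-x_a)(t_2-x_b)$ and $R=(t_2-x_a)(t_3-x_b)$. On $U$, equation \eqref{eq_quad} forces $P\neq R$ and gives
\[
x_c=\frac{Rt_1-Pt_3}{R-P}.
\]
This expression reduces to $x_a$ when $x_b=x_a$. Substitute it into the second equation and multiply by $R-P$. The resulting polynomial has degree at most $2$ in each of $x_a,x_b$ and vanishes when $x_a=x_b$. So it is $(x_a-x_b)H$, where $H$ has degree at most $1$ in each of $x_a,x_b$. Forgetting $x_c$ identifies $U_4$ with an open subset of $\{H=0\}\subseteq\A^5$.

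If $H=0$, then $B\sim\A^5$. Otherwise $B$ is birational to the zero set of an irreducible factor of $H$. This factor involves $x_a$ or $x_b$, because $t_1,t_2,t_3$ take general values on $B$ by Proposition \ref{prop_proj}(2). It has degree $1$ in that variable, so $B$ is rational.
\end{proof}

\section{Questions for future research}\label{sec_q}

\begin{question}[eleven points]
Proposition \ref{prop_proj} holds for any number of points, and \eqref{eq_r} gives $r\leq 7$ when $m=11$. Can degree bounds for the minors of $A(t)$ determine the largest genus of a one-dimensional realization space on eleven points?
\end{question}

\begin{question}[positive characteristic]
The assumption on the characteristic enters only through Lemma \ref{lem_surface}. In which positive characteristics does that lemma remain true?
\end{question}

\section{Appendix}

Here we prove Lemma \ref{lem_surface}. For a smooth projective surface $Y$, write $q(Y)=h^1(Y,\mc O_Y)$. By definition, $Y$ is a K3 surface if $q(Y)=0$ and its canonical class $K_Y$ is trivial. We use the following standard results. The first two are stated over $\mathbb C$ in the references and hold over $k$ by the Lefschetz principle.

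\begin{enumerate}
\item[(a)] \emph{Canonical resolution} \cite[Sections III.7 and V.22]{BHPV}. The double cover of a smooth projective surface $T$ defined by a divisor class $\Lambda$ and a reduced branch curve in $|2\Lambda|$ has a resolution $Y$ with $K_Y=\pi^*(K_T+\Lambda)-G$. Here $\pi:Y\to T$ is the natural map, and the divisor $G$ is effective or zero.

\item[(b)] \emph{Irregularity} \cite[Chapter V]{Beauville}. If $q(Y)=0$ and $h^0(2K_Y)=0$, then $Y$ is rational (Castelnuovo's criterion). If $q(Y)>0$, then the Albanese map $Y\to\Alb(Y)$ is a nonconstant map to an abelian variety.

\item[(c)] \emph{Jacobians of quartics} \cite{Weil,AKM}. A binary quartic $D$ over a field of characteristic $0$ has invariants $I$ and $J$, of degrees $2$ and $3$ in its coefficients, such that $\delta=I^3-27J^2$ is nonzero exactly when $D$ has four distinct roots in $\PP^1$. In that case $y^2=D$ is a curve of genus $1$ whose Jacobian has the Weierstrass equation $\eta^2=4\xi^3-I\xi-J$, of discriminant $\delta$.

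\item[(d)] \emph{The N\'eron--Ogg--Shafarevich criterion} \cite[Theorem VII.7.1]{Silverman}. If the Galois action on a Tate module of an elliptic curve over $k((\varepsilon))$ is trivial, then the curve has good reduction. Since a change of Weierstrass equation multiplies the discriminant by a twelfth power, the discriminant of any of its Weierstrass equations then has valuation divisible by $12$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem_surface}]
Let $g$ be an irreducible factor of $f$. If $g$ has degree $1$ in some variable, its zero set is rational. So assume that $g$ has degree $0$ or $2$ in each variable. Being irreducible, it then involves at least two variables.

If $g$ involves exactly two, say $u$ and $v$, then $f=g(u,v)h(s)$ with $\deg h\leq 2$. One of the three values $\tau$ has $h(\tau)\neq 0$, so the curve $g=0$ is singular at $(\tau,\tau)$. An irreducible curve of bidegree $(2,2)$ has arithmetic genus $1$. Hence this singular one is rational, and so is the cylinder over it.

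It remains to treat the case where $f$ is irreducible, of degree $2$ in each variable. The surface is then birational to
\[
y^2=D(u,v),
\]
where $D$ is the discriminant of $f$ with respect to $s$. The polynomial $D$ is not a square and has degree at most $4$ in each variable. For each of the three values $\tau$, write $f=f_2(s-\tau)^2+f_1(s-\tau)+f_0$. At $(\tau,\tau)$, the coefficient $f_1$ vanishes and $f_0$ vanishes to order at least $2$. So $D=f_1^2-4f_0f_2$ vanishes to order at least $2$ there.

Regard $D$ as a form of bidegree $(4,4)$ on $\PP^1\times\PP^1$, and remove its square factors. What is left is a reduced curve of bidegree $(2\alpha,2\beta)$ with $\alpha,\beta\leq 2$. By (a), our surface has a smooth projective model $Y$ on which
\[
-K_Y=\pi^*\mc O(2-\alpha,2-\beta)+G
\]
is effective or zero. So either $K_Y$ is trivial or $h^0(2K_Y)=0$. If $q(Y)=0$, then $Y$ is a K3 surface in the first case, and is rational by (b) in the second.

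Suppose for a contradiction that $q(Y)>0$. The functions $u,v$ are local coordinates at a general point of $Y$. After exchanging them if necessary, we may assume that the Albanese map has nonzero derivative with respect to $v$. Over the field $\mathbb K=k(u)$, it therefore induces a map from the curve $y^2=D(u,v)$ to $\Alb(Y)_{\mathbb K}$ that is nonconstant on a geometric component. Let $\delta\in k[u]$ be the discriminant of $D$ as a binary quartic in $v$. It has degree $6$ in the coefficients of the quartic, so
\[
\deg\delta\leq 24.
\]
If $\delta=0$, then the geometric components of the curve are rational and have no nonconstant map to an abelian variety. So $\delta\neq 0$, and the curve has genus $1$.

The induced homomorphism from its Jacobian to $\Alb(Y)_{\mathbb K}$ is nonzero, so it has finite kernel and is injective on Tate modules. All torsion points of $\Alb(Y)$ are defined over $k$. Hence the absolute Galois group of $\mathbb K$ acts trivially on the Tate modules of the Jacobian. By (c) and (d), every root of $\delta$ has multiplicity divisible by $12$. But each of the three values $\tau$ is a root of $\delta$, because $(v-\tau)^2$ divides $D(\tau,v)$. This gives $\deg\delta\geq 36$, a contradiction.
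\end{proof}

\end{document}
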